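\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\M{\mathcal M}
\newcommand\Pol{\mathcal P}
\newcommand\Hc{\mathcal H}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[Pointwise Hardy inequalities and uniform visibility]{The equivalence between weighted pointwise Hardy inequalities and uniform visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and $\beta\in\R$. We show that the pointwise $p$-Hardy inequality with a distance weight of exponent $\beta$ holds in an open set precisely when the boundary points accessible by John curves have uniformly large Hausdorff content in some codimension below $p-\beta$. For $\beta\ge p-1$ the necessity appears to be new even in the plane. In metric spaces the result requires a Poincar\'e inequality only on Whitney balls. In $\R^n$ the same proof characterizes the pointwise Hardy inequalities of every order and shows that they are self-improving.
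\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subsetneq\R^n$ be a nonempty open set and write $d(x)=\dist(x,\partial\Omega)$. Given an integer $m\ge1$ and exponents $1<p<\infty$ and $\beta\in\R$, consider the inequality
\begin{equation}\label{intro pw}
|u(x)|^p\le C\,d(x)^{mp-\beta}\,\M_{2d(x)}\bigl(|\nabla^m u|^p d^\beta\bigr)(x),\qquad x\in\Omega,
\end{equation}
where $\M_R$ is the centered maximal operator over radii at most $R$. If it holds with one constant for all $u\in C_0^\infty(\Omega)$, then $\Omega$ is said to admit the \emph{pointwise $(m,p,\beta)$-Hardy inequality}. Korte, Lehrb\"ack and Tuominen \cite{KLT} proved that for $m=1$ and $\beta=0$ this happens exactly when $\R^n\setminus\Omega$ is uniformly $p$-fat. We obtain a characterization for all $m$ and $\beta$.

For $x\in\Omega$ and $c\ge1$, the \emph{visible boundary} $v_c(x)$ consists of the points $w\in\partial\Omega$ for which there is a curve $\gamma\colon[0,\ell]\to\Omega\cup\{w\}$, parametrized by arc length, with
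\begin{equation}\label{john}
\gamma(0)=w,\qquad \gamma(\ell)=x,\qquad d(\gamma(\sigma))\ge \sigma/c\quad\text{for }0\le\sigma\le\ell .
\end{equation}
In the first order case our main result reads as follows.

\begin{theorem}\label{thm: main}
Let $1<p<\infty$ and $\beta\in\R$. Then $\Omega$ admits the pointwise $(1,p,\beta)$-Hardy inequality if and only if there are $\lambda\ge0$ with $\lambda>n-p+\beta$, and constants $c\ge1$ and $c_0>0$, such that
\begin{equation}\label{intro vis}
\Hc^\lambda_\infty(v_c(x))\ge c_0\,d(x)^\lambda\qquad\text{for all }x\in\Omega.
\end{equation}
In particular, the validity of the inequality depends only on $p-\beta$.
\end{theorem}

Unweighted pointwise inequalities go back to Haj\l asz \cite{Ha} and to Kinnunen and Martio \cite{KM}. Koskela and Lehrb\"ack \cite{KL} introduced the weighted version, with an exponent $q<p$ inside the maximal function, and proved that \eqref{intro vis} is sufficient; see \cite{Le2} for metric spaces. Lehrb\"ack \cite{Le1} found a necessary condition, namely a content bound in which the boundary points need not be visible. This weaker condition is also sufficient for $\beta\le0$ by \cite{Le2}, and for $\beta<p-1$ by a theorem of Azzam \cite{Az}. The latter says that a boundary which is uniformly thick in a dimension at most $n-1$ satisfies \eqref{intro vis} in every smaller dimension. It extends a planar result of Koskela, Nandi and Nicolau \cite{KNN} and has metric versions in \cite{GK,EGKS1,EGKS2}. The auxiliary exponent $q$ was removed, for $\beta\ge0$, by the self-improvement theorem of Eriksson-Bique, Lehrb\"ack and V\"ah\"akangas \cite{ELV}, which builds on \cite{EV}. Their work also reformulates the inequality in terms of line integrals of arbitrary test densities.

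These results settle the range $\beta<p-1$ in $\R^n$. For $\beta\ge p-1$ thickness of the boundary is not sufficient \cite{KL}, and visibility along straight cones cannot help \cite{AA}. To our knowledge, no geometric characterization was available in that range. Theorem~\ref{thm: main} supplies one, by showing that the sufficient condition of \cite{KL} is always necessary.

For $m\ge2$, sufficient conditions for pointwise inequalities were given by Edmunds and R\'akosn\'{\i}k \cite{ER}, and Wannebo \cite{W1,W2} derived integral inequalities from lower bounds for polynomial capacities. We show that Theorem~\ref{thm: main} extends to order $m$ if contents are computed with respect to each of the measures $|P|^p\,dx$, where $P$ is a polynomial of degree less than $m$; see Theorem~\ref{thm: eqv}. Without the weight, the answer can be phrased in terms of the complement alone, as in \cite{KLT}.

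\begin{theorem}\label{thm: unweighted}
Let $m\ge1$ and $1<p<\infty$. Put $E=\R^n\setminus\Omega$ and $E_\rho=\{y:\dist(y,E)<\rho\}$. Then $\Omega$ admits the pointwise $(m,p,0)$-Hardy inequality if and only if there are $t<mp$ and $c_0>0$ such that
\begin{equation}\label{remez}
\int_{B(w,r)\cap E_\rho}|P|^p\,dy\ge c_0\Bigl(\frac\rho r\Bigr)^t\int_{B(w,r)}|P|^p\,dy
\end{equation}
for all $w\in E$, all $0<\rho\le r$, and all polynomials $P$ of degree less than $m$.
\end{theorem}

For $m=1$ this is the known description of uniform fatness by the upper Assouad codimension; see \cite{Le3}. The self-improvement theorem of Lewis \cite{Lew} also acquires a counterpart of every order. We have found neither this nor Theorem~\ref{thm: unweighted} in the literature for $m\ge2$.

\begin{corollary}\label{cor: open}
For each $m\ge1$, the set of pairs $(p,\beta)\in(1,\infty)\times\R$ for which $\Omega$ admits the pointwise $(m,p,\beta)$-Hardy inequality is open. For every such pair,
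\[
\int_\Omega|u|^pd^{\beta-mp}\,dx\le C\int_\Omega|\nabla^mu|^pd^\beta\,dx,\qquad u\in C_0^\infty(\Omega).
\]
\end{corollary}

The main step is short, and no earlier self-improvement theorem enters it. We test the inequality with a function that decreases linearly from $1$ to $0$ over a quasihyperbolic distance $K$. Its gradient carries the factor $K^{-1}$, whereas its support meets only $O(K)$ dyadic layers of $\Omega$. One layer must therefore be heavier than the starting ball by a factor of order $K^{p-1}$, and all its points are accessible by construction. Such cut-offs are a variant of the classical logarithmic ones, and gaining from $p>1$ by averaging over many levels is a theme of \cite{KZ,EV,ELV}. The subsequent passage to a Cantor set of visible points follows the scheme of \cite{KNN,Az,GK,EGKS2}.

Section~\ref{sect: prelim} fixes the setting and states the general theorem. Sufficiency is proved in Section~\ref{sect: suff} and necessity in Section~\ref{sect: nec}. Section~\ref{sect: int} treats self-improvement and integral inequalities, and Section~\ref{sect: compl} contains the proof of Theorem~\ref{thm: unweighted}.

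\section{Preliminaries and the main results}\label{sect: prelim}

\subsection{Metric spaces}
Let $X$ be a proper geodesic metric space, with distance written $|x-y|$, and let $\Omega\subsetneq X$ be nonempty and open. For $x\in\Omega$ put
\[
d(x)=\dist(x,X\setminus\Omega)=\dist(x,\partial\Omega),\qquad B_x=B(x,d(x)).
\]
Let $\mu$ be a Borel regular measure that is finite on bounded sets. As in \cite{ELV}, we assume only \emph{semilocal doubling}: for each $\kappa\ge1$ there is $D(\kappa)$ such that
\begin{equation}\label{doubling}
0<\mu(B(x,2r))\le D(\kappa)\,\mu(B(x,r))\qquad\text{for }x\in\Omega,\ 0<r\le\kappa d(x).
\end{equation}
Two settings will be treated simultaneously. Each comes with an order $m$, a space $\Pol$ of functions, and a class of \emph{admissible pairs} $(u,g)$.
\begin{itemize}
\item[(M)] Here $m=1$ and $\Pol$ consists of the constants. The function $u$ is Lipschitz with compact support in $\Omega$, and $g$ is an upper gradient of $u$. That is, $g\ge0$ is Borel and $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ from $x$ to $y$.
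\item[(E)] Here $X=\R^n$, $\mu$ is Lebesgue measure, $m\ge1$, and $\Pol$ consists of the polynomials of degree less than $m$. We take $u\in C_0^\infty(\Omega)$ and $g=|\nabla^mu|$.
\end{itemize}

For a ball $B$, let $P_B\in\Pol$ be a best approximation of $u$ in $L^1(B,\mu)$. Thus $P_B=0$ if $u$ vanishes on $B$. We assume a \emph{Poincar\'e inequality on Whitney balls}: there are $\tau\ge1$ and $c_P>0$ such that, for all admissible pairs,
\begin{equation}\label{poinc}
\fint_B|u-P_B|\,d\mu\le c_P\,r^m\Bigl(\fint_{\tau B}g^p\,d\mu\Bigr)^{1/p}
\end{equation}
whenever $B=B(x,r)$, $x\in\Omega$ and $r\le d(x)/(2\tau)$. In (E) this is classical and holds for all balls and all $p\ge1$, with $\tau=1$. We abbreviate
\[
W_x=B\bigl(x,d(x)/(2\tau)\bigr),\qquad P_x=P_{W_x}.
\]

Write $\|P\|_B=\sup_B|P|$. For $P\in\Pol$, a ball $B$ of radius $r$ and positive measure, and $\Lambda\ge1$, we have
\begin{equation}\label{poly}
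\|P\|_B\le C\fint_B|P|\,d\mu,\qquad \|P\|_{\Lambda B}\le C\Lambda^{m-1}\|P\|_B .
\end{equation}
In (E) we also have $\|\nabla^jP\|_B\le Cr^{-j}\|P\|_B$. These estimates are trivial in (M), and in (E) they follow by scaling from the equivalence of norms on $\Pol$. Set
\[
s=mp-\beta,\qquad \nu_P(A)=\int_A|P|^p\,d\mu,\qquad h(x,P)=d(x)^{-s}\nu_P(B_x).
\]
By \eqref{poly}, $\nu_P(B)\approx\|P\|_B^p\,\mu(B)$. Hence the measures $\nu_P$, $P\ne0$, satisfy \eqref{doubling} uniformly. If $x,y\in\Omega$, $|x-y|\le\Lambda d(x)$ and $d(y)\ge d(x)/\Lambda$, it follows that
\begin{equation}\label{compare}
\mu(B_x)\approx\mu(B_y),\qquad \|P\|_{B_x}\approx\|P\|_{B_y},\qquad h(x,P)\approx h(y,P),
\end{equation}
with constants depending on $\Lambda$. No constant below depends on $P$, on $(u,g)$, or on the points of $\Omega$ under consideration.

\subsection{Visibility and contents}
The \emph{quasihyperbolic length} of a curve $\gamma$ in $\Omega$ is $\int_\gamma ds/d$. Let $k(x,y)$ be its infimum over curves from $x$ to $y$, with $k(x,y)=\infty$ if there are none. Since $d$ is $1$-Lipschitz, a curve that starts at $x$ and has quasihyperbolic length at most $K$ satisfies
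\begin{equation}\label{qh}
\operatorname{length}(\gamma)\le(e^K-1)d(x),\qquad e^{-K}d(x)\le d\le e^Kd(x)\quad\text{on }\gamma .
\end{equation}
Integration along a geodesic gives $k(x,y)\le|x-y|/(d(x)-|x-y|)$ for $y\in B_x$. In particular, $k(x,\cdot)<1$ on $\frac12B_x$.

The set $v_c(x)$ is defined by \eqref{john} also in $X$. The curves in \eqref{john} have length $d(x)\le\ell\le c\,d(x)$. For $A\subset X$ we use the content of codimension $t$ with respect to $\nu_P$,
\[
\Hc^t_{P,R}(A)=\inf\Bigl\{\sum_i r_i^{-t}\nu_P(B(z_i,r_i)) : A\subset\bigcup_iB(z_i,r_i),\ z_i\in A,\ r_i\le R\Bigr\}.
\]

\begin{definition}
The set $\Omega$ admits the \emph{pointwise $(m,p,\beta)$-Hardy inequality} if there are $c_H\ge1$ and $L\ge1$ such that every admissible pair satisfies
\begin{equation}\label{pw}
|u(x)|^p\le c_H\,d(x)^{mp-\beta}\,\M_{Ld(x)}(g^pd^\beta)(x)
\end{equation}
for $\mu$-almost every $x\in\Omega$. Here $\M_Rf(x)=\sup_{0<r\le R}\fint_{B(x,r)}f\,d\mu$, and $g^pd^\beta$ is taken to be zero outside $\Omega$.
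\end{definition}

\subsection{Main results}
Part (c) of the next theorem shows that this definition agrees with the one in the introduction.

\begin{theorem}\label{thm: eqv}
Let $1<p<\infty$ and $\beta\in\R$. In either of the settings \textup{(M)} and \textup{(E)}, the following conditions are quantitatively equivalent.
\begin{enumerate}
\item[(a)] There are $t<mp-\beta$, $c\ge1$ and $c_0>0$ such that
\[
\Hc^t_{P,d(x)}(v_c(x))\ge c_0\,d(x)^{-t}\nu_P(B_x)\qquad\text{for all }x\in\Omega,\ P\in\Pol .
\]
\item[(b)] There are $\Lambda\ge1$ and $C>0$ such that, for all admissible pairs and all $x\in\Omega$,
\[
h(x,P_x)\le C\int_{\Omega\cap\Lambda B_x}g^pd^\beta\,d\mu .
\]
\item[(c)] For each $L>1$ there is $c_H$ such that \eqref{pw} holds for all admissible pairs at every $x\in\Omega$.
\item[(d)] $\Omega$ admits the pointwise $(m,p,\beta)$-Hardy inequality.
\end{enumerate}
If $0\le\beta<p$, they are also equivalent to the following.
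\begin{enumerate}
\item[(e)] There is $c_H$ such that, for all admissible pairs, \eqref{pw} holds almost everywhere with the unrestricted maximal operator, that is, with $L=\infty$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm: main} is the case $m=1$ of (E), with $\lambda=n-t$. Indeed, for $\lambda\ge0$ the restrictions on the balls in $\Hc^t_{1,d(x)}$ affect only the value of $c_0$. A cover containing a ball of radius above $d(x)/2$ satisfies the required bound anyway, and smaller balls can be recentered by doubling their radii. If $t>n$ we take $\lambda=0$; then \eqref{intro vis} holds because $v_c(x)$ contains a boundary point nearest to $x$.

\begin{remark}
In \cite{KLT} the space is complete and doubling and supports a $(1,p)$-Poincar\'e inequality on all balls. Such a space is proper and becomes geodesic after a bi-Lipschitz change of metric, so it is covered by (M). For $\beta=0$, uniform $p$-fatness of the complement then implies (d) and follows from (a), by \cite[Theorems 2.2 and 6.2]{KLT}. Thus all five conditions are equivalent to uniform $p$-fatness there. Theorem~\ref{thm: eqv} itself needs no Poincar\'e inequality on balls that meet the boundary. Since $\mu$ may be any semilocally doubling measure satisfying \eqref{poinc}, it also applies to the general weights considered in \cite{ELV}.
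\end{remark}

\begin{remark}
The endpoint $p=1$, which is included in \cite{KLT}, must be excluded here. A half-space admits the pointwise $(1,1,0)$-Hardy inequality, but (a) fails for every $t<1$.
\end{remark}

\section{From visibility to pointwise Hardy}\label{sect: suff}

Here we prove (a)$\Rightarrow$(b)$\Rightarrow$(c); the implications from (c) to (d) and (e) are trivial. For $m=1$ and under stronger assumptions on $X$, the passage from (a) to (d) is due to \cite{KL,Le2}. We argue instead by induction on scales, which allows the polynomial in (a) to change from one scale to the next. The first ingredient is a standard chaining estimate.

\begin{lemma}\label{lem: chain}
Let $\gamma$ be a curve in $\Omega$ from $x$ to $y$ of quasihyperbolic length at most $K$, and let $U=\bigcup_{z\in\gamma}\frac12B_z$. Then
\[
h(x,P_x-P_y)+h(y,P_x-P_y)\le C(K)\int_Ug^pd^\beta\,d\mu .
\]
\end{lemma}

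\begin{proof}
Split $\gamma$ at points $x=z_0,\dots,z_N=y$, where $N\le16\tau K+1$, into arcs of quasihyperbolic length at most $1/(16\tau)$. By \eqref{qh}, $|z_{i+1}-z_i|\le d(z_i)/(8\tau)$, so $\frac12W_{z_i}\subset W_{z_i}\cap W_{z_{i+1}}$. Now \eqref{poly}, \eqref{doubling} and \eqref{poinc} give
\[
\|P_{z_i}-P_{z_{i+1}}\|_{B_{z_i}}\le C\fint_{\frac12W_{z_i}}|P_{z_i}-P_{z_{i+1}}|\,d\mu
\le C\sum_{j=i}^{i+1}d(z_j)^m\Bigl(\fint_{\frac12B_{z_j}}g^p\,d\mu\Bigr)^{1/p}.
\]
By \eqref{qh}, $d\approx d(x)$ on $U$, and \eqref{compare} applies to $x$ and each $z_i$, with constants depending on $K$. Summing over $i$ yields
\[
\|P_x-P_y\|_{B_x}^p\le C(K)\,d(x)^s\mu(B_x)^{-1}\int_Ug^pd^\beta\,d\mu .
\]
The lemma follows from \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: eqv}, \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}]
$ $

\noindent\textbf{(a)$\Rightarrow$(b):}
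Fix an admissible pair, let $\Lambda=2c$, and write
\[
\Phi(x)=h(x,P_x),\qquad G(x)=\int_{\Omega\cap\Lambda B_x}g^pd^\beta\,d\mu .
\]
Let $x\in\Omega$, $R=d(x)$ and $\rho=\delta R$, where $0<\delta\le1/(4\Lambda)$ will be chosen below. Take a maximal $4\Lambda\rho$-separated subset $\{w_i\}$ of $v_c(x)$. Let $\gamma_i\colon[0,\ell_i]\to X$ join $w_i$ to $x$ as in \eqref{john}, and put $y_i=\gamma_i(\rho)$. Then $\rho/c\le d(y_i)\le\rho$ and
\[
\Lambda B_{y_i}\subset B(w_i,2\Lambda\rho)\subset\Lambda B_x .
\]
The balls in the middle are pairwise disjoint, so
\begin{equation}\label{superadd}
\sum_iG(y_i)\le G(x).
\end{equation}
The balls $B(w_i,4\Lambda\rho)\subset5\Lambda cB_{y_i}$ cover $v_c(x)$ and have radii at most $R$. Hence (a) and the doubling of $\nu_P$ give $R^{-t}\nu_P(B_x)\le C\rho^{-t}\sum_i\nu_P(B_{y_i})$. Equivalently,
\begin{equation}\label{gain}
h(x,P)\le C_1\delta^{s-t}\sum_ih(y_i,P)\qquad\text{for all }P\in\Pol,
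\end{equation}
where $C_1$ is independent of $\delta$. Fix $\delta$ so that $2^pC_1\delta^{s-t}\le\frac12$.

The balls $B_{y_i}$ are disjoint subsets of $\Lambda B_x$, so by \eqref{compare} their number is bounded by a constant. The arc $\gamma_i|_{[\rho,\ell_i]}$ has quasihyperbolic length at most $c\log(c/\delta)$. For $z=\gamma_i(\sigma)$ we have $|z-x|\le\ell_i-\sigma$ and $d(z)\le\sigma$, and so $\frac12B_z\subset\Lambda B_x$. Lemma~\ref{lem: chain} therefore gives $h(y_i,P_x-P_{y_i})\le CG(x)$. Choosing $P=P_x$ in \eqref{gain}, we obtain
\begin{equation}\label{recursion}
\Phi(x)\le\tfrac12\sum_i\Phi(y_i)+C_2G(x),\qquad d(y_i)\le\delta d(x).
\end{equation}

Since $u$ has compact support in $\Omega$, there is $r_0>0$ such that $\Phi(x)=0$ whenever $d(x)\le r_0$. Suppose that $\Phi\le2C_2G$ on $\{d\le\delta^{-j}r_0\}$. Then \eqref{recursion} and \eqref{superadd} give the same bound on $\{d\le\delta^{-j-1}r_0\}$. By induction, (b) holds.

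\smallskip
\noindent\textbf{(b)$\Rightarrow$(c):}
Let $L>1$ and $\theta=\min\{\frac12,(L-1)/\Lambda\}$. Join $x$ by a geodesic to a nearest point of $\partial\Omega$, and let $y$ be the point of this geodesic with $d(y)=\theta d(x)$. Then $\Lambda B_y\subset LB_x$. The arc from $x$ to $y$ has quasihyperbolic length $\log(1/\theta)$, and $B_z\subset B_x$ for all its points $z$. By \eqref{compare}, Lemma~\ref{lem: chain}, and (b) at $y$,
\[
h(x,P_x)\le Ch(y,P_y)+Ch(x,P_x-P_y)\le C\int_{\Omega\cap LB_x}g^pd^\beta\,d\mu .
\]
Thus $|P_x(x)|^p\le Cd(x)^s\M_{Ld(x)}(g^pd^\beta)(x)$.

Next let $B^j=2^{-j}W_x$. We have $\|P_{B^j}-u(x)\|_{B^j}\le C\fint_{B^j}|u-u(x)|\,d\mu\to0$. So \eqref{poly} and \eqref{poinc} imply
\[
|u(x)-P_x(x)|\le\sum_{j=0}^\infty\|P_{B^j}-P_{B^{j+1}}\|_{B^{j+1}}\le Cd(x)^m\bigl(\M_{d(x)/2}\,g^p(x)\bigr)^{1/p}.
\]
As $d\approx d(x)$ on $\frac12B_x$, the two estimates together give \eqref{pw}.
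\end{proof}

\section{From pointwise Hardy to visibility}\label{sect: nec}

We now derive (a) from (d), and from (e) when $0\le\beta<p$. Inequality \eqref{poinc} is not used in this section. For $x\in\Omega$ and $K\ge6$ let
\[
S=S_K(x)=\{y\in\Omega:k(x,y)\le K\},\qquad S'=S\setminus\tfrac12B_x .
\]
By \eqref{qh}, $S$ is a compact subset of $\Omega$.

\begin{lemma}\label{lem: cutoff}
There is a function $0\le\varphi\le1$, supported in $S$ and equal to $1$ on $\frac12B_x$, with the following property. In \textup{(M)}, $\varphi$ is Lipschitz and its pointwise Lipschitz constant is at most $CK^{-1}d^{-1}\chi_{S'}$. In \textup{(E)}, $\varphi$ is smooth and $|\nabla^j\varphi|\le CK^{-1}d^{-j}\chi_{S'}$ for $1\le j\le m$. The constant $C$ is independent of $K$.
\end{lemma}

\begin{proof}
Define
\[
\varphi_0(y)=\min\Bigl\{1,\frac{(K-1-k(x,y))_+}{K-3}\Bigr\}\quad\text{in }\Omega,
\]
and $\varphi_0=0$ elsewhere. Then $\varphi_0=1$ where $k(x,\cdot)\le2$, and $\varphi_0=0$ where $k(x,\cdot)\ge K-1$. Moreover, $|\varphi_0(y)-\varphi_0(z)|\le2k(y,z)/K$ for $y,z\in\Omega$. In (M) we take $\varphi=\varphi_0$. This function is locally Lipschitz with the stated bound, and hence Lipschitz because $X$ is geodesic.

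In (E), let $\{\psi_i\}$ be a smooth Whitney partition of unity in $\Omega$. We choose it so that $\psi_i$ is supported in $\frac12B_{z_i}$, the supports have bounded overlap, and $|\nabla^j\psi_i|\le Cd^{-j}$. Set $\varphi=\sum_i\varphi_0(z_i)\psi_i$. On the support of $\psi_i$ we have $k(z_i,\cdot)<1$. Therefore $\varphi=1$ where $k(x,\cdot)\le1$, and $\varphi=0$ outside $S$. The derivative bounds follow from the identity
\[
\nabla^j\varphi(y)=\sum_i\bigl(\varphi_0(z_i)-\varphi_0(y)\bigr)\nabla^j\psi_i(y),\qquad j\ge1. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem: test}
Assume \textup{(d)}, or assume \textup{(e)} and $0\le\beta<p$. Then there are $\Lambda\ge2$ and $C_3\ge1$ such that, for all $x\in\Omega$, $P\in\Pol$ and $K\ge6$,
\begin{equation}\label{test}
h(x,P)\le C_3K^{-p}\int_{S_K(x)\cap\Lambda B_x}\|P\|_{B_y}^p\,d(y)^{-s}\,d\mu(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=d(x)$ and $P\ne0$, and assume first (d). Take $u=P\varphi$. In (E), every nonzero term in the Leibniz expansion of $\nabla^mu$ has a derivative on $\varphi$, because $\nabla^mP=0$. Thus in both settings there is an admissible pair $(u,g)$ with
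\begin{equation}\label{g1}
g(y)\le g_1(y):=CK^{-1}d(y)^{-m}\|P\|_{B_y}\chi_{S'}(y).
\end{equation}
The points of $\frac14B_x$ where $|P|>\frac12\|P\|_{\frac14B_x}$ form a nonempty open set. So \eqref{pw} holds at one such point $z$. There $|u(z)|=|P(z)|\ge C^{-1}\|P\|_{B_x}$ and $d(z)\approx R$.

If $r\le R/4$, then $g_1=0$ on $B(z,r)$. If $r>R/4$, then $\mu(B(z,r))\ge C^{-1}\mu(B_x)$. Finally, $LB_z\subset2LB_x$. Consequently
\[
\|P\|_{B_x}^p\le Cc_HR^s\mu(B_x)^{-1}\int_{\Omega\cap2LB_x}g_1^pd^\beta\,d\mu .
\]
This is \eqref{test} with $\Lambda=2L$ and $C_3=Cc_H$.

Assume next (e), with $0\le\beta<p$, and let $\Lambda\ge2$. Take a standard cut-off $0\le\eta\le1$ that is supported in $\Lambda B_x$ and equals $1$ on $\frac\Lambda2B_x$. Its derivatives of order $j$ (in (M), its Lipschitz constant, with $j=1$) are bounded by $C(\Lambda R)^{-j}$. Put $u=P\eta\varphi$.

On $\Omega\cap\Lambda B_x$ we have $d\le2\Lambda R$. Hence the terms in which $\varphi$ is differentiated are bounded by $Cg_1\chi_{\Lambda B_x}$. By \eqref{poly}, the remaining terms are bounded by
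\[
C(\Lambda R)^{-m}\|P\|_{\Lambda B_x}\chi_{\Lambda B_x}\le g_2:=C\Lambda^{-1}R^{-m}\|P\|_{B_x}\chi_{\Lambda B_x}.
\]
These constants do not depend on $\Lambda$. Since $\beta\ge0$, we have $g_2^pd^\beta\le C\Lambda^{\beta-p}R^{-s}\|P\|_{B_x}^p$ everywhere. Choosing $z$ as before, we get
\[
\|P\|_{B_x}^p\le Cc_HR^s\mu(B_x)^{-1}\int_{\Omega\cap\Lambda B_x}g_1^pd^\beta\,d\mu+Cc_H\Lambda^{\beta-p}\|P\|_{B_x}^p .
\]
As $\beta<p$, the last term can be absorbed by fixing $\Lambda$ large.
\end{proof}

The next lemma is the only place where $p>1$ is needed.

\begin{lemma}\label{lem: branch}
Assume \eqref{test}. Then there is $K\ge6$ such that, for every $x\in\Omega$ and every $P\in\Pol\setminus\{0\}$, one can find a finite set $F(x)\subset\Omega\cap\Lambda B_x$ satisfying
\begin{enumerate}
\item[(i)] $k(x,y)\le K$ and $d(y)\le d(x)/4$ for all $y\in F(x)$;
\item[(ii)] the balls $4\Lambda B_y$, $y\in F(x)$, are pairwise disjoint;
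\item[(iii)] $\sum_{y\in F(x)}h(y,P)\ge2h(x,P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=d(x)$, and leave $K\ge6$ free for the moment. By \eqref{qh}, at most $4K$ of the layers
\[
A_j=\{y\in S_K(x)\cap\Lambda B_x:2^{-j}R\le d(y)<2^{1-j}R\},\qquad j\in\mathbb Z,
\]
are nonempty. Hence \eqref{test} provides an index $j$ with
\[
\int_{A_j}\|P\|_{B_y}^p\,d(y)^{-s}\,d\mu(y)\ge\frac{K^{p-1}}{4C_3}\,h(x,P).
\]
Put $\rho=2^{-j}R$, and let $F(x)$ be a maximal $16\Lambda\rho$-separated subset of $A_j$. This set is finite and satisfies (ii).

The balls $B(y,16\Lambda\rho)$, $y\in F(x)$, cover $A_j$. By \eqref{doubling} and \eqref{compare}, the part of the above integral taken over such a ball is at most $Ch(y,P)$. Therefore
\begin{equation}\label{heavy}
\sum_{y\in F(x)}h(y,P)\ge\frac{K^{p-1}}{C_3C_4}\,h(x,P),
\end{equation}
with $C_4$ independent of $K$.

Suppose that $\rho>R/8$. Then \eqref{compare} applies to $x$ and each $y\in F(x)$. The balls $B_y$ are disjoint and lie in $(2\Lambda+1)B_x$, so their number is bounded. In this case the sum in \eqref{heavy} is thus at most $C_5h(x,P)$, where $C_5\ge1$ is independent of $K$.

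Now fix
\begin{equation}\label{K}
K=\max\bigl\{6,(2C_3C_4C_5)^{1/(p-1)}\bigr\}.
\end{equation}
Since $h(x,P)>0$, inequality \eqref{heavy} excludes $\rho>R/8$, which proves (i). It also gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: eqv}, \textup{(d)}$\Rightarrow$\textup{(a)} and \textup{(e)}$\Rightarrow$\textup{(a)}]
Let $\Lambda$ and $K$ be as in Lemmas \ref{lem: test} and \ref{lem: branch}, and put
\[
\varepsilon=(\log2)/K,\qquad t=s-\varepsilon,\qquad c=2e^{2K+2}.
\]
Fix $x\in\Omega$ and $P\ne0$, and write $h(y)=h(y,P)$. Define $T_0=\{x\}$ and $T_{j+1}=\bigcup_{y\in T_j}F(y)$, always with this same $P$. Let
\[
D_y=\overline B(y,2\Lambda d(y)),\qquad D_y^*=4\Lambda B_y .
\]
If $y'\in F(y)$, then (i) gives $D_{y'}\subset D_y$ and $D_{y'}^*\subset D_y^*$. By (ii) and induction, the balls $D_y^*$, $y\in T_j$, are pairwise disjoint for each $j$. Each point $w$ of the compact set
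\[
Z=\bigcap_{j\ge0}\bigcup_{y\in T_j}D_y
\]
is therefore the limit of a unique branch $y_0=x$, $y_{j+1}\in F(y_j)$. Along a branch,
\begin{equation}\label{ratio}
e^{-K}d(y_j)\le d(y_{j+1})\le d(y_j)/4 .
\end{equation}

We first check that $Z\subset v_c(x)$. By \eqref{ratio}, $w\in\partial\Omega$. Join $y_j$ to $y_{j+1}$ by a curve $\gamma_j$ of quasihyperbolic length at most $K+1$. By \eqref{qh} and \eqref{ratio}, the curves $\gamma_i$, $i\ge j$, have total length at most $2e^{K+1}d(y_j)$. On the other hand, $d\ge e^{-K-1}d(y_j)$ on $\gamma_j$. The concatenation of all the $\gamma_j$, run backwards from $w$, thus satisfies \eqref{john}.

Let $\omega$ be the probability measure on $Z$ determined by
\[
\omega(D_{y'})=\omega(D_y)\,\frac{h(y')}{\sum_{z\in F(y)}h(z)},\qquad y\in T_j,\ y'\in F(y).
\]
For $y\in T_j$, property (iii) gives $\omega(D_y)\le2^{-j}h(y)/h(x)$, and \eqref{ratio} gives $2^{-j}\le(d(y)/d(x))^\varepsilon$. Hence
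\begin{equation}\label{frostman}
\omega(D_y)\le\frac{d(y)^{-t}\nu_P(B_y)}{d(x)^{-t}\nu_P(B_x)} .
\end{equation}

Consider a ball $B=B(z,r)$ with $z\in v_c(x)$ and $r\le d(x)$ that contains a point $w\in Z$. On the branch of $w$, let $j$ be the last index with $d(y_j)\ge r$. Then $r\le d(y_j)\le e^Kr$ and $B\subset B(w,2r)\subset D_{y_j}^*$. By disjointness, $\omega(B)\le\omega(D_{y_j})$.

Let $\gamma$ join $z$ to $x$ as in \eqref{john}, and put $y=\gamma(r/2)$. Then $r/(2c)\le d(y)\le r/2$ and $B_y\subset B\subset D^*_{y_j}$. So \eqref{compare} gives $\nu_P(B_{y_j})\le C\nu_P(B_y)\le C\nu_P(B)$. Together with \eqref{frostman}, this yields
\[
\omega(B)\le C\,\frac{r^{-t}\nu_P(B)}{d(x)^{-t}\nu_P(B_x)} .
\]
Since $\omega(Z)=1$, summing this estimate over any cover of $v_c(x)$ allowed in the definition of the content proves (a).
\end{proof}

\begin{remark}
Under (d) we had $C_3=Cc_H$. By \eqref{K}, the gain in codimension therefore satisfies $mp-\beta-t\ge C^{-1}c_H^{-1/(p-1)}$. Here $C$ depends only on $m$, $p$, $\beta$, $L$ and the doubling constants (on $n$ in the setting (E)).
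\end{remark}

\section{From visibility to Hardy}\label{sect: int}

Condition (a) involves a strict inequality, and so it survives small changes of the exponents.

\begin{theorem}\label{thm: improve}
Suppose that $\Omega$ admits the pointwise $(m,p,\beta)$-Hardy inequality, where $1<p<\infty$, and let $t<mp-\beta$ be as in Theorem \ref{thm: eqv}\textup{(a)}. Let $1<q<\infty$ and $\alpha\in\R$ satisfy
\[
mq-\alpha>t+(m-1)(q-p)_+ .
\]
In the setting \textup{(M)}, assume also that \eqref{poinc} holds with the exponent $q$. Then $\Omega$ admits the pointwise $(m,q,\alpha)$-Hardy inequality.
\end{theorem}

\begin{proof}
Let $x\in\Omega$ and $R=d(x)$, and normalize $P$ by $\|P\|_{B_x}=1$. If $B=B(z,r)$ with $z\in v_c(x)$ and $r\le R$, then \eqref{poly} gives
\[
C^{-1}(r/R)^{m-1}\le\|P\|_B\le C .
\]
With $a=(m-1)(q-p)_+$, it follows that
\[
r^{-t-a}\|P\|_B^q\,\mu(B)\ge C^{-1}R^{-a}\,r^{-t}\|P\|_B^p\,\mu(B).
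\]
Hence the content estimate in (a) holds for the measures $|P|^q\,d\mu$ in codimension $t+a<mq-\alpha$. Theorem~\ref{thm: eqv}, applied with the exponents $(q,\alpha)$, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: open}]
The pairs $(q,\alpha)$ in Theorem~\ref{thm: improve} form an open neighborhood of $(p,\beta)$. In particular, we may take $q<p$ close to $p$ and $\alpha=\beta q/p$. Raising the pointwise $(m,q,\alpha)$-inequality to the power $p/q$ gives
\[
|u|^pd^{\beta-mp}\le C\bigl(\M_\infty(|\nabla^mu|^qd^{\beta q/p})\bigr)^{p/q}\quad\text{in }\Omega .
\]
As in \cite{Ha,KM,KL}, the integral inequality now follows from the maximal theorem in $L^{p/q}(\R^n)$.
\end{proof}

\section{Density of the complement}\label{sect: compl}

In this section we work in (E) with $\beta=0$. Then $\nu_P$ is doubling on all balls, uniformly in $P$, and \eqref{poinc} is available across the boundary. This makes it possible to dispense with curves.

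\begin{proof}[Proof of Theorem \ref{thm: unweighted}]
Suppose first that the pointwise inequality holds. Then so does (a) of Theorem~\ref{thm: eqv}. Increasing $t$ preserves the estimate in (a), so we may assume $0<t<mp$.

Let $x\in\Omega$ and $0<\rho\le d(x)$, and take a maximal $\rho$-separated subset $\{w_i\}$ of $v_c(x)$. The balls $B(w_i,\rho)$ cover $v_c(x)$, while the balls $B(w_i,\rho/2)$ are disjoint subsets of $E_\rho\cap2cB_x$. Hence
\begin{equation}\label{layer}
\nu_P(B_x)\le C\,(d(x)/\rho)^t\,\nu_P(E_\rho\cap2cB_x).
\end{equation}
Now let $B=B(w,r)$ with $w\in E$, let $0<\rho\le r$, and put $B'=(4c)^{-1}B$. Every $x\in B'\setminus E_\rho$ satisfies $\rho\le d(x)<r/(4c)$ and $2cB_x\subset B$. By the $5r$-covering lemma, there are points $x_i\in B'\setminus E_\rho$ such that the balls $2cB_{x_i}$ are disjoint and the balls $10cB_{x_i}$ cover $B'\setminus E_\rho$. Summing \eqref{layer} over these points, we find
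\[
\nu_P(B)\le C\nu_P(B')\le C\nu_P(B'\cap E_\rho)+C\sum_i\nu_P(B_{x_i})\le C(r/\rho)^t\nu_P(B\cap E_\rho).
\]
This is \eqref{remez}.

Conversely, assume \eqref{remez} and fix $u\in C_0^\infty(\Omega)$. For $B=B(w,r)$ with $w\in E$, write
\[
\Phi(B)=r^{-mp}\nu_{P_B}(B),\qquad G(B)=\int_{3B}|\nabla^mu|^p\,dy .
\]
Let $0<\delta\le\frac13$. If $B'\subset3B$ is any ball of radius at least $\delta r$, then \eqref{poly}, the minimality of $P_{B'}$, and the Poincar\'e inequality on $3B$ give
\begin{equation}\label{close}
\|P_{B'}-P_{3B}\|_{3B}^p\le C(\delta)\Bigl(\fint_{B'}|u-P_{3B}|\,dy\Bigr)^p\le C(\delta)\,r^{mp-n}G(B).
\end{equation}

Put $\rho=\delta r$ and $B_i=B(w_i,\rho)$, where $\{w_i\}$ is a maximal $6\rho$-separated subset of $E\cap2B$. The balls $3B_i$ are disjoint subsets of $3B$, so $\sum_iG(B_i)\le G(B)$. The balls $7B_i$ cover $B\cap E_\rho$. Thus \eqref{remez} with $P=P_B$, followed by \eqref{close} for $B'=B$ and $B'=B_i$, yields
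\[
\Phi(B)\le C\delta^{mp-t}\sum_i\rho^{-mp}\nu_{P_B}(B_i)\le C\delta^{mp-t}\sum_i\Phi(B_i)+C(\delta)G(B).
\]
Fix $\delta$ so that the coefficient of the last sum is at most $\frac12$. Since $u$ has compact support in $\Omega$, we have $\Phi(B)=0$ for all sufficiently small radii. The induction that followed \eqref{recursion} now gives $\Phi(B)\le CG(B)$ for all balls centered on $E$.

Finally, let $x\in\Omega$, let $w\in E$ be nearest to $x$, and put $B=B(w,2d(x))$. Then $W_x\subset B$ and $3B\subset7B_x$. By \eqref{close} for $B'=W_x$ and $B'=B$,
\[
h(x,P_x)\le C\Phi(B)+CG(B)\le C\int_{7B_x}|\nabla^mu|^p\,dy .
\]
This is condition (b) of Theorem~\ref{thm: eqv}, and the pointwise inequality follows.
\end{proof}

The polynomials cannot be omitted from \eqref{remez}. For $E=\{0\}$ the choice $P=1$ requires only $mp>n$. The choice $P(y)=y_n^{m-1}$, however, forces $t\ge n+(m-1)p$, and hence $p>n$.

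\begin{thebibliography}{99}
\bibitem{AA} H. Abbas and A. Azzouz, \emph{Rectifiability of the straight visible boundary and the limits of segment-based Hardy criteria}, arXiv:2609.22407.
\bibitem{Az} J. Azzam, \emph{Accessible parts of the boundary for domains with lower content regular complements}, Ann. Acad. Sci. Fenn. Math. \textbf{44} (2019), 889--901.
\bibitem{ER} D.E. Edmunds and J. R\'akosn\'{\i}k, \emph{On a higher-order Hardy inequality}, Math. Bohem. \textbf{124} (1999), 113--121.
\bibitem{EGKS1} S. Eriksson-Bique, R. Gibara, R. Korte, and N. Shanmugalingam, \emph{Sharp Hausdorff content estimates for accessible boundaries of domains in metric measure spaces of controlled geometry}, arXiv:2311.11960.
\bibitem{EGKS2} S. Eriksson-Bique, R. Gibara, R. Korte, and N. Shanmugalingam, \emph{Traces of Newton--Sobolev functions on the visible boundary of domains in doubling metric measure spaces supporting a $p$-Poincar\'e inequality}, arXiv:2308.09800.
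\bibitem{ELV} S. Eriksson-Bique, J. Lehrb\"ack, and A.V. V\"ah\"akangas, \emph{Self-improvement of weighted pointwise inequalities on open sets}, J. Funct. Anal. \textbf{279} (2020); arXiv:2002.11520.
\bibitem{EV} S. Eriksson-Bique and A.V. V\"ah\"akangas, \emph{Self-improvement of pointwise Hardy inequality}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1810.07614.
\bibitem{GK} R. Gibara and R. Korte, \emph{Accessible parts of the boundary for domains in metric measure spaces}, Ann. Fenn. Math. \textbf{47} (2022), 695--706.
\bibitem{Ha} P. Haj\l asz, \emph{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. \textbf{127} (1999), 417--423.
\bibitem{KZ} S. Keith and X. Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. (2) \textbf{167} (2008), 575--599.
\bibitem{KM} J. Kinnunen and O. Martio, \emph{Hardy's inequalities for Sobolev functions}, Math. Res. Lett. \textbf{4} (1997), 489--500.
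\bibitem{KLT} R. Korte, J. Lehrb\"ack, and H. Tuominen, \emph{The equivalence between pointwise Hardy inequalities and uniform fatness}, Math. Ann. \textbf{351} (2011), 711--731; arXiv:0906.2086.
\bibitem{KL} P. Koskela and J. Lehrb\"ack, \emph{Weighted pointwise Hardy inequalities}, J. Lond. Math. Soc. (2) \textbf{79} (2009), 757--779.
\bibitem{KNN} P. Koskela, D. Nandi, and A. Nicolau, \emph{Accessible parts of boundary for simply connected domains}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3403--3412.
\bibitem{Le1} J. Lehrb\"ack, \emph{Necessary conditions for weighted pointwise Hardy inequalities}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 437--446.
\bibitem{Le2} J. Lehrb\"ack, \emph{Weighted Hardy inequalities beyond Lipschitz domains}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1705--1715.
\bibitem{Le3} J. Lehrb\"ack, \emph{Hardy inequalities and Assouad dimensions}, J. Anal. Math. \textbf{131} (2017), 367--398.
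\bibitem{Lew} J.L. Lewis, \emph{Uniformly fat sets}, Trans. Amer. Math. Soc. \textbf{308} (1988), 177--196.
\bibitem{W1} A. Wannebo, \emph{Hardy inequalities}, Proc. Amer. Math. Soc. \textbf{109} (1990), 85--95.
\bibitem{W2} A. Wannebo, \emph{Hardy and Hardy PDO type inequalities in domains. Part I}, arXiv:math/0401253.
\end{thebibliography}

\end{document}
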